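\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}

\begin{document}

\title{Goto numbers and non-integral fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinzer and Swanson proved that in a one-dimensional Noetherian local
ring $(R,\m)$, all parameter ideals in a high power of $\m$ have the
least possible Goto number. We prove this directly from the definition
of integral dependence, by showing that one non-integral fraction
accounts for all these ideals at once. The proof specifies the power of
$\m$. We also shorten the proofs of their conductor and finiteness
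theorems, and answer their question about the converse of the latter.
\end{abstract}

\maketitle

\section{Introduction}

This note arose from a reading of the paper \cite{HS} of Heinzer and
Swanson. Its purpose is to give a simpler proof of their main theorem.

Throughout, $(R,\m)$ is a one-dimensional Noetherian local ring. A
{\it parameter} is an element $q$ such that $qR$ is $\m$-primary, and
$Q = qR$ is then a {\it parameter ideal}. An element $a \in R$ is
{\it integral over} $Q$ if some expression
\begin{equation} \label{form}
a^k + c_1 q a^{k-1} + \cdots + c_k q^k
\qquad (k \ge 1,\ c_1, \ldots, c_k \in R)
\end{equation}
is zero. These elements make up the integral closure $\overline Q$ of
$Q$.

\begin{definition} (\cite{HS})
The {\it Goto number} of a parameter ideal $Q = qR$ is
$$
g(Q) = g(q) = \max\{ i \ge 0 \mid Q : \m^i \subseteq \overline Q \}.
$$
We write $\mathcal G(R)$ for the set of these numbers and $\tau$ for
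its least element.
\end{definition}

The maximum exists because the ideals $Q : \m^i$ increase from $Q$ to
$R$, and $1 \notin \overline Q$. Items (1) and (2) below are the main
theorem of \cite{HS}. Item (3) is its refinement by means of the
conductor, and item (4) is the finiteness result that accompanies it.

\begin{theorem} \label{main}
{\em (Heinzer, Swanson \cite[Theorems 3.1 and 3.4, Corollary 3.6]{HS})}
\begin{enumerate}
\item If $y$ and $q$ are parameters and $q \in yR$, then
$g(q) \le g(y)$.
\item For some $n \ge 1$, every parameter in $\m^n$ has Goto number
$\tau$.
\item Suppose that $R$ is reduced, with module-finite normalization and
conductor $C$. If $x$ is a parameter, then every parameter in $xC$ has
Goto number $\tau$.
\item If the nilradical of the completion $\widehat R$ has finite
length, then $\mathcal G(R)$ is finite.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{HS} is brief, but it rests on two results
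about integral closure: reduction modulo the minimal primes, and a
cancellation theorem \cite[Proposition 1.1.5, Corollary 6.8.7]{SH}.
Item (2) is deduced from (1), with an exponent $n$ that depends on the
choice of a parameter attaining $\tau$. Item (3) needs (1), (2) and a
further comparison of $g(x^ny)$ with $g(xy)$ for $y \in C$. Item (4)
comes from a study of the lengths of the modules $\overline Q/Q$ and of
their behavior under completion. Bryant \cite[Section 2]{B} reproved
(1)--(3) for monomial parameters of numerical semigroup rings. We know
of no other proof for general $R$. Goto numbers of rings with
Gorenstein or level tangent cone are studied in \cite{GKPT} and
\cite{A}.

Our proof replaces an element $a$ of $qR : \m^i$ by the fraction $a/q$.
Item (1) becomes the identity $a/y = az/yz$. For (2) we fix a single
non-integral fraction and observe that every parameter in a suitable
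power of $\m$ is a denominator for it, and (3) is proved in the same
way. These three items are obtained independently of one another, and
no minimal primes, valuations or cancellation theorem are needed. For
(4), one socle element replaces the computation of lengths.

Theorem \ref{main} is proved in Section \ref{onedim}. The remaining
sections are applications. Section \ref{converse} answers a question of
\cite{HS}, and Section \ref{semigroup} recovers the theorems of
\cite{HS} on numerical semigroup rings.

We use the following notation. Each parameter divides a power of any
other, so the ring $K = R[1/q]$ does not depend on the parameter $q$.
Let $R'$ and $H$ be the image and the kernel of $R \to K$, and let
$\overline R$ be the integral closure of $R'$ in $K$. Every element of
the finitely generated ideal $H$ is killed by a power of $\m$, so we
may fix $h \ge 0$ with
$$
\m^h H = 0.
$$
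If $R$ is Cohen-Macaulay, for instance reduced, then $H = 0$, and we
take $h = 0$. In that case $R' = R$ and $K$ is the total ring of
fractions of $R$.

Proposition \ref{fraction} is standard when $q$ is a nonzerodivisor,
and that case is used in \cite[Remark 3.2]{HS}. The general case is no
harder.

\begin{proposition} \label{fraction}
Let $q$ be a parameter and let $a \in R$. Then $a \in \overline{qR}$ if
and only if $a/q \in \overline R$.
\end{proposition}

\begin{proof}
Dividing (\ref{form}) by $q^k$, we see that $a/q \in \overline R$ if
and only if some expression $F$ of the form (\ref{form}) lies in $H$.
Such an $F$ is in $\m$, because $\m^h \ne 0$. Hence
$F^{h+1} \in \m^h H = 0$, and $F^{h+1}$ again has the form
(\ref{form}).
\end{proof}

The definition of the Goto number therefore reads as follows.

\begin{corollary} \label{witness}
Let $q$ be a parameter and let $i \ge 0$. Then $g(q) < i$ if and only
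if some $u \in K \setminus \overline R$ can be written as $u = a/q$
with $a \in R$ and $\m^i a \subseteq qR$.
\end{corollary}

We call such a $u$ a {\it witness} for $g(q) < i$. It satisfies
$\m^i u \subseteq R'$.

\section{One-dimensional Noetherian local rings} \label{onedim}

Theorem \ref{stable} contains items (1)--(3) of Theorem \ref{main},
with an explicit $n$ in (2) and with the larger ideal $\m C$ in place
of $xC$ in (3).

\begin{theorem} \label{stable}
Let $q$ be a parameter of $R$.
\begin{enumerate}
\item If $y$ is a parameter and $q \in yR$, then $g(q) \le g(y)$.
\item If $q \in \m^{\tau+1+h}$, then $g(q) = \tau$.
\item If $R$ is Cohen-Macaulay, $C = R :_R \overline R$ and
$q \in \m C$, then $g(q) = \tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $q = yz$, then a witness $a/y$ for $g(y) < i$ is also a witness
$az/q$ for $g(q) < i$.

For (2) and (3), put $s = \tau + 1$. It suffices to find a witness for
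$g(q) < s$. Since some parameter has Goto number $\tau$, there is
$u \in K \setminus \overline R$ with $\m^s u \subseteq R'$.

(2) Write $q = \sum x_j w_j$ with $x_j \in \m^s$ and $w_j \in \m^h$.
The ideal $\m^h$ is killed by $H$, so it is a module over $R' = R/H$,
and we may form $a = \sum (x_j u) w_j \in \m^h$. Then $u = a/q$, and
$xa = (xu) q \in qR$ for every $x \in \m^s$. Thus $u$ is a witness.

(3) Let $j$ be the largest integer with
$\m^j u \not\subseteq \overline R$, so that $0 \le j < s$, and pick
$u_1 \in \m^j u \setminus \overline R$. Then
$a = q u_1 \in C \m u_1 \subseteq C \overline R \subseteq R$, and
$\m^s a = q \m^s u_1 \subseteq qR$. Thus $u_1$ is a witness.
\end{proof}

\begin{remark} \label{formula}
The argument for (2) applies to any $s$ and any
$u \in K \setminus \overline R$ with $\m^s u \subseteq R'$, and it
shows that $\tau < s$. Hence
\begin{equation} \label{tau}
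\tau = \max\{ i \mid R' :_K \m^i \subseteq \overline R \}.
\end{equation}
For numerical semigroup rings, monomial versions of (\ref{tau}) appear
in \cite[Proposition 5.6]{HS} and \cite[Section 2]{B}. They are the
closest precedents for our approach. If $R$ is Cohen-Macaulay, then the
element $a$ in (2) is simply $qu$, as in the familiar identity
$qR :_R I = q(R :_K I)$ for a nonzerodivisor $q \in I$. In this case
Corollary \ref{witness} says that
\begin{equation} \label{cm}
g(q) = \max\{ i \mid R :_K (qR + \m^i) \subseteq \overline R \}.
\end{equation}
\end{remark}

Example \ref{sharp} shows that the exponent $\tau + 1 + h$ cannot be
lowered in general.

\begin{example} \label{sharp}
Let $k$ be a field, let $h \ge 1$, and let
$R = k[[x,y]]/(y^2, x^h y)$. Then $H = yR$, $\m^h H = 0$ and
$R' = k[[x]]$, so $\tau = 0$ by (\ref{tau}). The ideal
$x^h R : \m = (x^h, x^{h-1}y)R$ is integral over $x^h R$, because $y$
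is nilpotent. Thus $x^h \in \m^{\tau + h}$ and $g(x^h) > \tau$.
\end{example}

Theorem \ref{bound} gives item (4) of Theorem \ref{main}. Its first
part adapts the argument of Bryant for numerical semigroup rings in
\cite[Theorem 4.7]{HS}. Its second part uses, as does \cite{HS}, the
classical fact that a reduced complete Noetherian local ring has
module-finite normalization \cite[Corollary 4.6.2]{SH}.

\begin{theorem} \label{bound}
Let $Q = qR$ be a parameter ideal of $R$.
\begin{enumerate}
\item If $\m^c \overline Q \subseteq Q$, then $g(Q) \le c$.
\item If the nilradical $\n$ of $\widehat R$ has finite length, then
$g(Q)$ is bounded independently of $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $a \in R \setminus \overline Q$ with
$\m a \subseteq \overline Q$. Then $a \in Q : \m^{c+1}$.

(2) Let $A = \widehat R/\n$. Since $\overline A$ is a finitely
generated $A$-submodule of $A[1/q]$, there are integers $c$ and $e$,
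independent of $Q$, with $\m^c \overline A \subseteq A$ and
$\m^e \n = 0$. The image of $\overline Q$ in $A$ lies in
$q \overline A$, so $\m^c \overline Q \subseteq q \widehat R + \n$.
Hence $\m^{c+e} \overline Q \subseteq q \widehat R \cap R = Q$, and
$g(Q) \le c + e$ by (1).
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The converse of the finiteness theorem depends on the residue
field} \label{converse}

Heinzer and Swanson ask whether the converse of Theorem \ref{main}(4)
holds \cite[Question 3.12]{HS}. They prove it when $R$ is
Cohen-Macaulay of embedding dimension two, by approximating a suitable
non-parameter by parameters \cite[Theorem 3.8, Corollary 3.9]{HS}. In
Theorem \ref{infinite} we combine that idea with formula (\ref{cm}).

\begin{theorem} \label{infinite}
Assume that $R/\m$ is infinite. If the nilradical of $\widehat R$ has
infinite length, then $\mathcal G(R)$ is infinite.
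\end{theorem}

\begin{proof}
The ring $S = (\widehat R)'$ is the quotient of $\widehat R$ by its
largest ideal of finite length, so it is complete, Cohen-Macaulay and
not reduced. Its total ring of fractions $L$ is the product of the
Artinian local rings $S_{P_j}$, where $P_1, \ldots, P_r$ are the
minimal primes of $S$. The normalization of the complete domain $S/P_j$
is a discrete valuation ring. Let
$v_j : L \to \mathbb Z \cup \{\infty\}$ be the map induced by its
valuation. An element $u \in L$ is in $\overline S$ exactly when
$v_j(u) \ge 0$ for all $j$.

We first find $t \in \m S$ with $S :_L t \subseteq \overline S$. Choose
$\varepsilon \in L$ whose component in each $S_{P_j}$ is a nonzero
socle element. The annihilator of $\varepsilon$ is the nilradical of
$L$, so $\varepsilon$ is not a unit. Let $M = S :_L \varepsilon$. Since
$M\varepsilon$ is an ideal of $S$, the $S$-module $M$ is finitely
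generated modulo nilpotents. It also contains a nonzerodivisor of $S$.
Thus each $v_j$ has a finite minimum $\mu_j$ on $M$. The sets
$\{ w \in M \mid v_j(w) > \mu_j \}$ are proper submodules containing
$\m M$, and they do not cover $M$ because $R/\m$ is infinite. Choose
$w \in M$ with $v_j(w) = \mu_j$ for all $j$, and let
$t = w\varepsilon \in \m S$. If $u \in L$ and $ut \in S$, then
$uw \in M$, so $v_j(u) \ge 0$ for all $j$, as desired.

Now let $i \ge 1$. Choose $q_0 \in \m$ congruent to $t$ modulo
$\m^i S$, and let $y$ be a parameter of $R$. As $\lambda$ runs over a
set of representatives of $R/\m$, each minimal prime of $R$ contains at
most one of the elements $q_0 + \lambda y^i$. So one of them is a
parameter $q$. Since $t \in qS + \m^i S$, formula (\ref{cm}) for $S$
gives $g(qS) \ge i$.

If $a \in qR : \m^i$, it follows that $a/q \in \overline S$. By
Proposition \ref{fraction} for $\widehat R$, we have
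$a^k \in q (q,a)^{k-1} \widehat R \cap R = q (q,a)^{k-1} R$ for some
$k \ge 1$. Thus $a \in \overline{qR}$. This proves that $g(q) \ge i$.
\end{proof}

Example \ref{counter} shows that the hypothesis on the residue field is
needed, so the question as posed has a negative answer. The example is
built from the well-known ring of three lines over $\mathbb F_2$, whose
maximal ideal has no principal reduction.

\begin{example} \label{counter}
Let $k = \mathbb F_2$, and let
$$
A = k[[s,t]]/(st(s+t)), \qquad D = k[[x,y]]/(y^2).
$$
Let $R \subset A \times D$ consist of the pairs whose entries have the
same constant term. Then $R$ is a complete one-dimensional
Cohen-Macaulay local ring with $\m = \m_A \times \m_D$. Its nilradical
$0 \times yD$ has infinite length. We claim that $g(q) \le 2$ for every
parameter $q = (\alpha, \delta)$.

Embed $A$ in $B = k[[T]] \times k[[T]] \times k[[T]]$ by $s = (0,T,T)$
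and $t = (T,0,T)$. Then $s + t = (T,T,0)$, and the pairwise products of
these three elements show that
$$
\m_A = \{0, s, t, s+t\} + T^2 B.
$$
Let $n_1, n_2, n_3$ be the orders of the coordinates of $\alpha$. They
are finite because $q$ is a parameter, and by the display they are not
all $1$. If some $n_j \ge 3$, let $\beta$ have $j$th coordinate
$T^{n_j - 1}$ and other coordinates zero. Otherwise choose $j$ with
$n_j = 2$, and let $\beta \in \{s,t\}$ have nonzero $j$th coordinate.
In both cases $\beta \in \m_A$ and
$\beta/\alpha \in T^{-1}B \setminus B$. Hence
$u = (\beta,0)/q = (\beta/\alpha, 0)$ is not integral over $R$, while
$qu \in R$ and $\m^3 u \subseteq T^2 B \times 0 \subseteq R$. By
(\ref{cm}), $g(q) \le 2$.
\end{example}

\section{Numerical semigroup rings} \label{semigroup}

Let $R$ be a numerical semigroup ring in the sense of
\cite[Definition 1.3]{HS}, such as $k[[x^{a_1}, \ldots, x^{a_d}]]$.
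Thus $V = \overline R$ is a discrete valuation ring with valuation $v$
and uniformizer $x$, and $\m = (x^{a_1}, \ldots, x^{a_d})R$, where
$a_1 < \cdots < a_d$ minimally generate the semigroup
$G = v(R \setminus \{0\})$. We assume that $a_1 > 1$. The conductor is
$C = x^{f+1}V$, where $f$ is the largest integer not in $G$.

Corollary \ref{sgbounds} recovers \cite[Theorem 4.1]{HS} and Bryant's
bound \cite[Theorem 4.7]{HS}.

\begin{corollary} \label{sgbounds}
Every parameter $q$ satisfies $g(q) \le \lfloor f/a_1 \rfloor + 1$. If
$v(q) \ge f + a_1 + 1$, then $g(q) = \tau$.
\end{corollary}

\begin{proof}
For $c = \lfloor f/a_1 \rfloor + 1$ we have $\m^c \subseteq C$, so
$\m^c \,\overline{qR} \subseteq qCV \subseteq qR$. Also
$\m C = x^{f + a_1 + 1}V$. Apply Theorems \ref{bound}(1) and
\ref{stable}(3).
\end{proof}

When $d = 2$, the two generators of $\m$ attain the two extreme Goto
numbers. This is the content of \cite[Theorems 5.5 and 5.10]{HS}, and
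formula (\ref{tau}) reduces it to one observation about $G$.

\begin{theorem} \label{twogen}
If $G = \langle a_1, a_2 \rangle$, then $\tau = g(x^{a_1}) = a_1 - 1$
and $g(x^{a_2}) = \lfloor f/a_1 \rfloor + 1$.
\end{theorem}

\begin{proof}
By Sylvester's formula, $f = a_1a_2 - a_1 - a_2$. Since $f \notin G$
and $a_1 \in G$,
\begin{equation} \label{gap}
e \equiv f \pmod{a_1} \ \text{ and } \ e < f + a_1
\quad \Longrightarrow \quad e \notin G.
\end{equation}

The monomial generators of $\m^{a_1-1}$ have the values
$ja_2 + (a_1 - 1 - j)a_1$, for $0 \le j < a_1$. These values represent
all classes modulo $a_1$, and none exceeds $(a_1-1)a_2 = f + a_1$. By
(\ref{gap}), $\m^{a_1-1}u \not\subseteq R$ whenever $v(u) < 0$, so
$\tau \ge a_1 - 1$ by (\ref{tau}). On the other hand,
$\m^{a_1} \subseteq x^{a_1}R$ gives $g(x^{a_1}) \le a_1 - 1$.

Let $c = \lfloor f/a_1 \rfloor + 1$. If $r \in R$ is not integral over
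$x^{a_2}R$, then $v(r) < a_2$, so $a_1$ divides $v(r)$. By (\ref{gap}),
$v(r) + ca_1 - a_2 \notin G$, so $r x^{ca_1} \notin x^{a_2}R$. Hence
$g(x^{a_2}) \ge c$, and Corollary \ref{sgbounds} gives equality.
\end{proof}

\end{document}
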